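\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Free factors of Souslin trees]{Explicit matrices of partitions\\
and free factors of Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Scharfenberger-Fabian's theorem that, for every
$n>1$, an $\aleph_0$-branching, strongly homogeneous Souslin tree is a product
of $n$ free Souslin trees. The matrix of partitions that drives the
decomposition is given by a single formula, and the factors are analysed one
coordinate at a time. A second formula yields $n$-optimal matrices in the full
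sense, and with them the known applications to degrees of rigidity.
\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 05A18}
\keywords{Souslin tree, coherent tree, free tree, partition}

\maketitle

\section*{Introduction}

Strongly homogeneous Souslin trees have many automorphisms, whereas free
Souslin trees are rigid in a very strong sense. Nevertheless, every tree of the
first kind is a product of $n$ trees of the second kind, for any $n>1$. This is
the main theorem of Scharfenberger-Fabian's paper \cite{SF}, and it is
Theorem~\ref{thm:main} below.

The proof in \cite{SF}, the only one known to us, has two laborious parts. An
$n$-optimal matrix of partitions is built by three nested recursions. The
matrix is then used to define quotients of the tree, whose properties are
checked by three transfinite inductions. We use the same kind of quotients, but
both parts of the work can be avoided. The matrix can be written down
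explicitly. And once nodes are viewed as sequences, finding a node with
prescribed images in the quotients amounts to solving a separate system of
equations at each coordinate. A node already at hand solves all but finitely
many of these systems, so it only has to be corrected in finitely many places.

Section~1 provides the matrices and requires no set theory. Section~2 recalls
the notions concerning trees and proves the theorem. That proof consists of
Lemma~\ref{lm:weak}, Lemma~\ref{lm:rep} and Section~\ref{sec:dec}, and it quotes
no other results. Section~3 shows that the consequences for rigidity drawn in
\cite{SF} also have short proofs in this setting. Forcing occurs only in the last
corollary. Results of \cite{SF} are cited by their numbers in the arXiv version.

\section{Optimal matrices of partitions}

We describe a partition by a map whose fibres are its pieces. Intersecting
pieces of several partitions then means solving several equations at once.

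\begin{defi}\label{defi:matrix}
Let $n>1$ and let $X$ and $Y$ be countably infinite sets. For a family
$(f_{k,m}\mid k\in\omega,\ m<n)$ of maps from $X$ to $Y$, with rows indexed by
$k$ and columns by $m$, consider the following conditions.
\begin{enumerate}[(i)]
\item For $m<n$, finite $K\subset\omega$ and any $y_k\in Y$, the system
$f_{k,m}(x)=y_k$ $(k\in K)$ has a solution.
\item For any $k_m\in\omega$ and $y_m\in Y$, the system $f_{k_m,m}(x)=y_m$
$(m<n)$ has exactly one solution.
\item For distinct pairs $(k_i,m_i)$, $i<n$, with the $m_i$ not all equal, and
any $y_i\in Y$, the system $f_{k_i,m_i}(x)=y_i$ $(i<n)$ has exactly one solution.
\end{enumerate}
The family is a \emph{weakly $n$-optimal matrix} if it satisfies (i) and (ii),
and an \emph{$n$-optimal matrix} if it satisfies (i) and (iii).
\end{defi}

Condition (ii) is a special case of (iii). A system as in (i) automatically has
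infinitely many solutions: add one more equation and vary its right-hand side.
So after identifying $X$ and $Y$ with $\omega$, the fibres of an $n$-optimal
matrix form an $n$-optimal matrix of partitions in the sense of
\cite[Definition~1.1]{SF}.

Put $\langle k,j\rangle:=2^k(2j+1)$. This pairing function is injective, and
$\langle k,j\rangle>j$.

\begin{lm}\label{lm:weak}
For every $n>1$ there is a weakly $n$-optimal matrix.
\end{lm}

\begin{proof}
Let $Y$ be the set of finitely supported functions $\omega\to\mathbb Z$, and let
$X=Y^n$. Reading the index $m+1$ modulo $n$, define
$$f_{k,m}(x)(j):=x_m(j)+x_{m+1}(\langle k,j\rangle).$$
For (i), put $x_{m+1}(\langle k,j\rangle)=y_k(j)$ for $k\in K$ and $j\in\omega$,
and let all other values of $x$ be $0$. In particular $x_m=0$, as $n>1$.

The system in (ii) reads
$$x_m(j)=y_m(j)-x_{m+1}(\langle k_m,j\rangle)\qquad(m<n,\ j\in\omega).$$
It expresses the values of $x$ at $j$ through values at larger arguments. If all
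$y_m$ vanish from $N$ on, we get a solution by letting all $x_m$ vanish from $N$
on and computing the values at $N-1,\dots,0$ in turn. Two distinct solutions
would have a largest argument at which they differ, which the equations forbid.
\end{proof}

This is all that Theorem~\ref{thm:main} requires. For Section~3 we also reprove
\cite[Lemma~1.2]{SF}. We combine the preceding argument with linear forms in
general position, the classical source of orthogonal arrays.

\begin{lm}\label{lm:full}
For every $n>1$ there is an $n$-optimal matrix.
\end{lm}

\begin{proof}
Choose algebraically independent reals $c_{k,m,q}$ for $k\in\omega$ and distinct
$m,q<n$, and put $c_{k,m,m}=0$. Let $F$ be the countable field they generate,
$Y$ the set of finitely supported functions $\omega\to F$, and $X=Y^n$. Define
$$f_{k,m}(x)(j):=\sum_{q<n}c_{k,m,q}\,x_q(j)+x_m(\langle k,j\rangle).$$
For (i), put $x_m(\langle k,j\rangle)=y_k(j)$ for $k\in K$ and $j\in\omega$, and
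let all other values be $0$.

For (iii) it suffices to show that $C=(c_{k_i,m_i,q})_{i,q<n}$ is invertible.
The system then expresses the values at $j$ through values at larger arguments,
and we finish as in Lemma~\ref{lm:weak}. The non-zero entries of $C$ are
algebraically independent, so $\det C\ne0$ provided that some permutation
$\sigma$ of $n$ satisfies $\sigma(i)\ne m_i$ for all $i$. Take $\sigma$ with as
few violations as possible. If $\sigma(i)=m_i$, pick $i'$ with $m_{i'}\ne m_i$.
After exchanging $\sigma(i)$ and $\sigma(i')$ there is no violation at $i$ or
$i'$, contrary to minimality.
\end{proof}

\section{Strongly homogeneous and free Souslin trees}

\subsection{Preliminaries}

For a tree $T$ we write $T_\alpha$ for its $\alpha$th level, $\hgt t$ for the
height of a node $t$, $t\uhr\alpha$ for the node of height $\alpha$ below or equal
to $t$, and $T(t)$ for the cone $\{u\in T\mid t\le u\}$. The product
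$\bigotimes_{i<k}T^i$ consists of the tuples of nodes of equal height, ordered
componentwise.

A tree is \emph{normal} if it has a single root, every node splits and extends
to all higher levels, and nodes of limit height are determined by their
predecessors. It is \emph{$\aleph_0$-branching} if every node has exactly
$\aleph_0$ immediate successors. A normal tree of height $\omega_1$ is
\emph{Souslin} if it has the c.c.c., that is, if all its antichains are
countable. As in \cite{SF}, Souslin trees are understood to be normal and
$\aleph_0$-branching.

The image of a c.c.c.\ tree under an order-preserving map has the c.c.c.
Indeed, choosing one preimage for each member of an antichain gives an antichain.

\subsection{Strong homogeneity and freeness}

\begin{defi}
A Souslin tree $T$ is \emph{strongly homogeneous} if there are isomorphisms
$\psi_{su}:T(s)\to T(u)$, for all nodes $s,u$ of equal height, such that
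\begin{enumerate}[1)]
\item $\psi_{ss}$ is the identity;
\item $\psi_{ru}=\psi_{su}\circ\psi_{rs}$;
\item if $\psi_{su}(p)=p'$, then $\psi_{pp'}$ is the restriction of $\psi_{su}$ to
$T(p)$;
\item if $t,t'$ have the same limit height $\delta$, then
$\psi_{t\uhr\gamma,t'\uhr\gamma}(t)=t'$ for some $\gamma<\delta$.
\end{enumerate}
\end{defi}

\begin{defi}
A Souslin tree $S$ is \emph{$k$-free} if $\bigotimes_{i<k}S(s_i)$ has the c.c.c.\
whenever $s_0,\dots,s_{k-1}$ are distinct nodes of one level. It is \emph{free}
if it is $k$-free for every $k\ge1$.
\end{defi}

It is well known that strongly homogeneous trees can be represented as
\emph{uniformly coherent} trees of sequences; see \cite{Ko}, and
\cite[Definition~6.30]{BR} for the term. We include the argument.

\begin{lm}\label{lm:rep}
Let $X$ be countably infinite. Every strongly homogeneous Souslin tree is
isomorphic to a tree $T\subset X^{<\omega_1}$, closed under restrictions and
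ordered by inclusion, such that
\begin{enumerate}[a)]
\item any two nodes of equal height differ in only finitely many places;
\item changing finitely many values of a node gives a node.
\end{enumerate}
\end{lm}

\begin{proof}
For each $\xi<\omega_1$ fix $r_\xi\in T_\xi$ and label its immediate successors
bijectively by the elements of $X$. Give $t\in T_{\xi+1}$ the label of
$\psi_{t\uhr\xi,r_\xi}(t)$. Then the immediate successors of every node are
labelled bijectively. Moreover, $\psi_{su}$ preserves labels strictly above $s$:
if $s<t\in T_{\xi+1}$ and $t'=\psi_{su}(t)$, then
$t'=\psi_{t\uhr\xi,t'\uhr\xi}(t)$ by 3), and so
$\psi_{t'\uhr\xi,r_\xi}(t')=\psi_{t\uhr\xi,r_\xi}(t)$ by 2).

Send each node $t$ to the sequence of labels of the nodes $t\uhr(\xi+1)$,
$\xi<\hgt t$. This map commutes with restrictions and is injective by normality,
so we may identify $T$ with its image. Now $\psi_{su}(s\cat w)=u\cat w$.

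If $t,t'\in T_\alpha$ differed in infinitely many places, let $\delta\le\alpha$
be the supremum of the first $\omega$ of them. Then 4) would fail for
$t\uhr\delta$ and $t'\uhr\delta$. This gives a). For b), the value $t(\xi)$ is
changed to $x$ by applying $\psi_{su}$ with $s=t\uhr(\xi+1)$ and
$u=(t\uhr\xi)\cat x$.
\end{proof}

For $r,t\in T$ with $\hgt r\le\hgt t$, let $r*t$ be the result of replacing the
initial segment $t\uhr\hgt r$ of $t$ by $r$. By a) and b) it is a node of $T$.

\subsection{The decomposition}\label{sec:dec}

Larson found a free quotient of a strongly homogeneous Souslin tree
\cite[proof of Theorem~8.5]{La}. Shelah and Zapletal announced the case $n=2$ of
the next theorem in \cite{SZ}, and the general case is \cite[Theorem~2.4]{SF}.
From the last paper, which in turn credits Larson for some of its ideas, we take
the device of numbering the nodes of a factor and letting the number select a row
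of the matrix, as well as the plan of pulling antichains back to $T$.

\begin{thm}\label{thm:main}
Let $n>1$ and let $T$ be an $\aleph_0$-branching, strongly homogeneous Souslin
tree. Then $T\cong\bigotimes_{m<n}S_m$ for some free Souslin trees
$S_0,\dots,S_{n-1}$.
\end{thm}

\begin{proof}
Fix a weakly $n$-optimal matrix of maps $f_{k,m}:X\to Y$, and represent $T$ in
$X^{<\omega_1}$ as in Lemma~\ref{lm:rep}.

\smallskip\noindent\emph{The factors.}
For $m<n$ we define a map $\pi_m:T\to Y^{<\omega_1}$ and a numbering $h_m$ of its
range, level by level. For $t\in T_\beta$ let $\pi_m(t)\in Y^\beta$ be given by
$$\pi_m(t)(\xi):=f_{h_m(\pi_m(t\uhr\xi)),\,m}(t(\xi))\qquad(\xi<\beta),$$
and then let $h_m$ map the countable set $\pi_m[T_\beta]$ injectively into
$\omega$. Put $S_m:=\pi_m[T]$.

Since $\pi_m$ commutes with restrictions, $S_m$ is a downward closed tree of
sequences in which every node extends to all higher levels. Each $f_{k,m}$ is
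onto by (i), so $s\cat y\in S_m$ for all $s\in S_m$ and $y\in Y$. Thus $S_m$ is
normal and $\aleph_0$-branching, and as an image of $T$ it is Souslin.

With $u\in S_m$ and $\xi<\hgt u$ we associate the equation
$$E_m(u,\xi):\qquad f_{h_m(u\uhr\xi),\,m}(x)=u(\xi)$$
in the unknown $x\in X$. For $t\in T$ and $u\in S_m$ of the same height $\beta$,
\begin{equation}\tag{$*$}
\pi_m(t)=u\quad\iff\quad t(\xi)\text{ solves }E_m(u,\xi)\text{ for all }\xi<\beta.
\end{equation}
From left to right this is the definition. Conversely, if $\pi_m(t)$ and $u$
first differ at $\xi$, then $\pi_m(t\uhr\xi)=u\uhr\xi$, so $t(\xi)$ does not solve
$E_m(u,\xi)$.

\smallskip\noindent\textbf{Claim.}
Let $u_i\in S_{m_i}$, $i<k$, be nodes of height $\beta$, and let $\alpha\le\beta$.
Suppose that for each $\xi\in[\alpha,\beta)$ the system $E_{m_i}(u_i,\xi)$
$(i<k)$ has a solution. Then there is $t\in T_\beta$ such that $t(\xi)$ is a
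solution for each of these $\xi$.

\smallskip\noindent\emph{Proof of the Claim.}
Pick $t_i\in T$ with $\pi_{m_i}(t_i)=u_i$. Wherever all the $t_i$ agree,
$t_0(\xi)$ solves the system by $(*)$. By a), only finitely many
$\xi\in[\alpha,\beta)$ remain. At these places replace $t_0(\xi)$ by a solution.
The result is a node by b), which proves the Claim.

\smallskip\noindent\emph{The product.}
Let $u_m\in S_m$, $m<n$, have height $\beta$. By (ii), for each $\xi<\beta$ the
system $E_m(u_m,\xi)$ $(m<n)$ has exactly one solution. By $(*)$ and the Claim
with $\alpha=0$, there is exactly one $t\in T$ with $\pi_m(t)=u_m$ for all $m$. So
$t\mapsto(\pi_m(t))_{m<n}$ is a bijection from $T$ onto $\bigotimes_{m<n}S_m$. It
preserves heights and commutes with restrictions, hence it is an isomorphism.

\smallskip\noindent\emph{Freeness.}
Let $s_0,\dots,s_{k-1}\in S_m$ be distinct nodes of height $\alpha$, and pick
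$r_i\in T$ with $\pi_m(r_i)=s_i$. The map
$$\Phi:T(r_0)\to\bigotimes_{i<k}S_m(s_i),\qquad
\Phi(t):=(\pi_m(r_i*t))_{i<k},$$
preserves the order, so it suffices to show that it is onto.

Let $u_i\ge s_i$ be nodes of a common height $\beta$. For $\xi\in[\alpha,\beta)$
the nodes $u_i\uhr\xi$ are distinct, and hence so are the row numbers
$h_m(u_i\uhr\xi)$. By (i) the system $E_m(u_i,\xi)$ $(i<k)$ has a solution. Take
$t$ as in the Claim. Passing to $r_0*t$, we may assume $t\in T(r_0)$. Now
$(r_i*t)(\xi)$ solves $E_m(u_i,\xi)$ for all $\xi<\beta$: for $\xi<\alpha$ because
$\pi_m(r_i)=u_i\uhr\alpha$, and for $\xi\ge\alpha$ by the choice of $t$. By $(*)$,
$\Phi(t)=(u_i)_{i<k}$.
\end{proof}

\section{Separating degrees of rigidity}

We keep the notation of the last proof, but now carry it out with an $n$-optimal
matrix. We use the standard fact that the square of a Souslin tree fails the
c.c.c.

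\subsection{Partial products}

\begin{lm}\label{lm:mixed}
Let $1\le k\le n$, and let $(m_i,s_i)$, $i<k$, be distinct pairs, where the nodes
$s_i\in S_{m_i}$ have a common height $\alpha$. Then
$\bigotimes_{i<k}S_{m_i}(s_i)$ has the c.c.c.
\end{lm}

\begin{proof}
Let $u_i\ge s_i$ have height $\beta$, and let $\xi\in[\alpha,\beta)$. The equations
$E_{m_i}(u_i,\xi)$ involve $k$ distinct positions of the matrix. If these lie in
one column, the system is solvable by (i). Otherwise enlarge it to $n$ equations
and apply (iii). The freeness argument now goes through with $m_i$ in place of
$m$.
\end{proof}

This yields \cite[Proposition~2.5]{SF} without any analysis of the automorphisms
of $T$.

\begin{prp}
For every non-empty proper subset $a$ of $n$, the product
$P=\bigotimes_{m\in a}S_m$ is a Souslin tree in which distinct nodes of equal
height have non-isomorphic cones. In particular, $P$ is rigid.
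\end{prp}

\begin{proof}
As an image of $T$, the normal tree $P$ is Souslin. Let $p,q\in P$ have equal
height, with $p_\ell\ne q_\ell$. By Lemma~\ref{lm:mixed},
$P(p)\otimes S_\ell(q_\ell)$ has the c.c.c. But $P(q)\otimes S_\ell(q_\ell)$ does
not, since it projects onto the square of $S_\ell(q_\ell)$. Hence
$P(p)\not\cong P(q)$.
\end{proof}

\subsection{Freeness and absolute rigidity}

Following Fuchs and Hamkins \cite{FH}, call a Souslin tree $R$
\emph{$k$-absolutely rigid} if the $k$-fold product of $R$ forces that $R$ is
rigid. The next statement combines Corollaries~3.5 and~3.7 of \cite{SF}, and the
tree is essentially the one used there. Krueger \cite[Corollary~5.5]{Kr} separated
$n$-freeness from $(n+1)$-freeness by a different method.

\begin{cor}
Let $n>1$. If a strongly homogeneous Souslin tree exists, then some $n$-free
Souslin tree is neither $(n+1)$-free nor $(n-1)$-absolutely rigid.
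\end{cor}

\begin{proof}
Form $R$ from disjoint copies of $S_0,\dots,S_{n-1}$ by identifying their roots.
This is a Souslin tree, and it is $n$-free by Lemma~\ref{lm:mixed}.

Choose $r,r'\in T_1$ such that $s:=\pi_0(r')$ differs from $\pi_0(r)$. The product
of the $n+1$ cones of $R$ above $\pi_0(r),\dots,\pi_{n-1}(r)$ and $s$ is isomorphic
to $T(r)\otimes S_0(s)$. Now $T(r)\cong T(r')$, and $\pi_0$ maps $T(r')$ onto
$S_0(s)$ (this is the map $\Phi$ for $k=1$). So the product maps onto the square
of $S_0(s)$ and fails the c.c.c.

Below a suitable condition, the $(n-1)$-fold product of $R$ adds a cofinal branch
$b_m$ through $S_m$ for each $m<n-1$. In the extension, $\pi_{n-1}$ maps
$$T':=\{t\in T\mid \pi_m(t)\in b_m\text{ for all }m<n-1\}$$
isomorphically onto $S_{n-1}$. By $(*)$ there are sets $L_\xi\subset X$ such that
$T'$ consists of those $t\in T$ with $t(\xi)\in L_\xi$ for all $\xi<\hgt t$. The set
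$L_0$ is infinite by (ii). By b), transposing two of its elements at coordinate
$0$ defines a non-trivial automorphism of $T'$. So $S_{n-1}$ is not rigid in the
extension, and neither is $R$.
\end{proof}

\begin{thebibliography}{SF10}

\bibitem[BR21]{BR} A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to
Souslin-tree construction, Part II}, Ann. Pure Appl. Logic \textbf{172} (2021);
arXiv:2003.08146.

\bibitem[FH09]{FH} G.~Fuchs and J.~D. Hamkins, \emph{Degrees of rigidity for
Souslin trees}, J. Symbolic Logic \textbf{74} (2009), 423--454.

\bibitem[K\"o03]{Ko} B.~K\"onig, \emph{Local coherence}, Ann. Pure Appl. Logic
\textbf{124} (2003), 107--139.

\bibitem[Kr19]{Kr} J.~Krueger, \emph{Entangledness in Suslin lines and trees},
arXiv:1910.08793.

\bibitem[La99]{La} P.~Larson, \emph{An $\mathbb S_{\max}$ variation for one Souslin
tree}, J. Symbolic Logic \textbf{64} (1999), 81--98.

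\bibitem[SF10]{SF} G.~Scharfenberger-Fabian, \emph{Optimal matrices of partitions
and an application to Souslin trees}, Fund. Math. \textbf{210} (2010), 111--131;
arXiv:0912.0431.

\bibitem[SZ99]{SZ} S.~Shelah and J.~Zapletal, \emph{Canonical models for $\aleph_1$
combinatorics}, Ann. Pure Appl. Logic \textbf{98} (1999), 217--259;
arXiv:math/9806166.

\end{thebibliography}

\end{document}
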